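\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Wr}{\operatorname{Wr}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{Gram determinants of the Painlev\'e-II hierarchy and the Clarkson--Mansfield conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gram determinant formula for the rational solutions of the Painlev\'e-II equation is extended to the whole Painlev\'e-II hierarchy, and the roots of the determinant are studied. For the $m$th member, with $2m+1=3^a$ or $2m+1=3\cdot5^a$, we prove that all nonzero roots are simple in every order. This establishes the Clarkson--Mansfield conjecture on the generalized Yablonskii--Vorob'ev polynomials for infinitely many members of the hierarchy. The proof is a $p$-adic descent which lowers the degree of the phase from $2m+1$ to $3$.
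\end{abstract}

\maketitle

\section{Introduction}

Although the general solution of the Painlev\'e-II equation is transcendental, there is one rational solution for each integer value of its parameter. These solutions are built from the Yablonskii--Vorob'ev polynomials and have several determinant representations. Kajiwara and Ohta \cite{KO} gave a Wronskian formula. Ling, Lu and Zhang \cite{LLZ} derived a Gram determinant from a generalized Darboux transformation, and used it to obtain the behaviour of the solutions at infinity.

We are concerned with the finite poles, which govern rogue wave patterns. Yang and Yang \cite{YY} showed that a rogue wave of the nonlinear Schr\"odinger equation with one large internal parameter splits into Peregrine waves and a possible central wave of lower order. The Peregrine waves are located by the nonzero roots of a polynomial attached to the Painlev\'e-II hierarchy. Their analysis assumes that these roots are simple.

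The $m$th member of the hierarchy is
\begin{equation}\label{eq:PII}
\Big(\frac{d}{dy}+2u\Big)\mathcal L_m[u_y-u^2]=yu+n,
\qquad
\frac{d}{dy}\mathcal L_{j+1}[v]=\Big(\frac{d^3}{dy^3}+4v\frac{d}{dy}+2v_y\Big)\mathcal L_j[v],
\end{equation}
where $\mathcal L_0=\frac12$ and $\mathcal L_j[0]=0$ for $j\ge1$. Up to scaling, $m=1$ is the equation of \cite{LLZ}. For a series $f=\sum_{j\ge0}f_j\lambda^j$ with $f_0=1$, write
\[
\Delta_n(f)=\det(f_{2i-j})_{i,j=1}^n,\qquad \Delta_0(f)=1,\qquad f_j=0\quad(j<0).
\]
The generalized Yablonskii--Vorob'ev polynomials \cite{CM,DK} are
\begin{equation}\label{eq:Q}
Q_n^{[m]}(y)=\Big(\prod_{j=1}^n(2j-1)!!\Big)\Delta_n(\ee^{\theta}),
\qquad
\theta(\lambda;y)=y\lambda-\frac{4^m}{2m+1}\lambda^{2m+1}.
\end{equation}
They are monic of degree $n(n+1)/2$. For an integer $n\ge1$, the unique rational solution of \eqref{eq:PII} is
\begin{equation}\label{eq:u}
u_n=\frac{d}{dy}\ln\frac{Q_{n-1}^{[m]}}{Q_n^{[m]}};
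\end{equation}
see \cite[Theorem 2.5]{BBB}. The Clarkson--Mansfield conjecture \cite{CM}, as stated in \cite[Section 2.2]{YY}, asserts that every nonzero root of $Q_n^{[m]}$ is simple.

The case $m=1$ is a theorem of Fukutani, Okamoto and Umemura \cite{FOU}. For general $m$, Balogh, Bertola and Bothner \cite{BBB} found Hankel determinant formulas and studied the region filled by the roots as $n\to\infty$. Recently Wu and Zhang \cite[Theorem 1.1]{WZ} used sign-regular matrices to prove a result which gives the conjecture for $n\le2m+1$. For a fixed $m\ge2$, these works establish simplicity in only finitely many orders. One difficulty is that multiple roots do occur when $m\ge2$. The origin can have multiplicity $m(m+1)/2$, and nonzero multiple roots appear when suitable further odd powers are added to $\theta$ \cite{LL,YY2}.

This paper makes two contributions. (i) We extend the Gram formula of \cite{LLZ} to every $m$ and factor its denominator. (ii) Our main result, Theorem \ref{thm:main}, concerns the members
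\[
2m+1=3^a\quad\text{or}\quad 2m+1=3\cdot5^a\quad(a\ge1),
\qquad\text{that is,}\quad m=1,4,7,13,37,40,121,187,\dots.
\]
For these $m$ and \emph{every} $n$, all nonzero roots of $Q_n^{[m]}$ are simple, and consecutive polynomials have no common nonzero root. The number of poles of $u_n$ and their residues follow, and the assumption in \cite{YY} is removed for these members.

The proof is arithmetic. Congruence and divisibility properties of the polynomials with $m=1$ were studied in \cite{KOc,Rof}. We borrow two general ideas from other subjects. One is the factorization of $p$-adic exponentials by means of the Artin--Hasse series, as in Dwork's work \cite{Dw}. The other is the study of Pad\'e approximants through the substitution $\lambda\mapsto\lambda^p$ and through reduction modulo $p$, as is done for Mahler functions and automatic sequences \cite{Bad,Han}. The main new step is Proposition \ref{prop:descent}, which reduces the problem in all orders to a finite condition in $\mathbb F_p[s]$.

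Section \ref{sec:gram} derives the Gram determinant. Section \ref{sec:approx} converts simplicity into a lower bound for the degree of certain approximants. Section \ref{sec:modp} proves a finite version of this bound in characteristic $p$, and Section \ref{sec:descent} lifts it to all orders. Section \ref{sec:end} discusses the scope of the method.

\section{The Gram determinant of the Painlev\'e-II hierarchy}\label{sec:gram}

In this section $m\ge1$ is arbitrary, $f=\ee^\theta$ and $\Delta_n=\Delta_n(f)$. Following the construction of \cite{LLZ} for $m=1$, we expand
\begin{equation}\label{eq:kernel}
\frac{\sinh(\theta(\lambda;y)+\theta(\mu;y))}{\lambda+\mu}=\sum_{i,j\ge0}M_{ij}\lambda^i\mu^j
\end{equation}
and put
\[
\mathbf M_n=(M_{ij})_{i,j=0}^{n-1},\qquad
\mathbf Y_\pm=\big(f_0,\pm f_1,\dots,(\pm1)^{n-1}f_{n-1}\big)^{\T},\qquad
\mathbf G_n=\begin{bmatrix}\mathbf M_n&\mathbf Y_-\\-\mathbf Y_+^{\T}&0\end{bmatrix}.
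\]

\begin{prop}\label{prop:gram}
For all $m,n\ge1$,
\begin{equation}\label{eq:gram}
\det\mathbf M_n=\pm\Delta_{n-1}\Delta_n,\qquad
u_n=(-1)^n\frac{\det\mathbf G_n}{\det\mathbf M_n}.
\end{equation}
\end{prop}

\begin{proof}
Write $\cosh\theta=C(\lambda^2)$ and $\tanh\theta=\lambda t(\lambda^2)$, where $t(\xi)=\sum t_j\xi^j$. With $\xi=\lambda^2$ and $\eta=\mu^2$, the kernel \eqref{eq:kernel} equals
\[
C(\xi)C(\eta)\left[\frac{\xi t(\xi)-\eta t(\eta)}{\xi-\eta}-\lambda\mu\,\frac{t(\xi)-t(\eta)}{\xi-\eta}\right].
\]
Hence $\mathbf M_n$ splits into a block $\mathbf M^{\rm e}$ with even indices and a block $\mathbf M^{\rm o}$ with odd indices. Up to unitriangular factors, these are the Hankel matrices $(t_{i+j})$ of size $\lceil n/2\rceil$ and $-(t_{i+j+1})$ of size $\lfloor n/2\rfloor$.

Multiplying $f$ by an even series with constant term $1$ acts on $(f_{2i-j})$ by unitriangular row operations. Thus $\Delta_n=\Delta_n(1+\lambda t(\lambda^2))$. In the latter determinant, column $2l$ has a single nonzero entry, a $1$ in row $l$. Expansion along these columns gives
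\[
\Delta_{2k-1}=\pm\det(t_{i+j})_{i,j=0}^{k-1},\qquad
\Delta_{2k}=\pm\det(t_{i+j+1})_{i,j=0}^{k-1}.
\]
So, up to sign, $\det\mathbf M^{\rm e}$ is the one of $\Delta_{n-1},\Delta_n$ with odd index, and $\det\mathbf M^{\rm o}$ is the other. This proves the first formula.

Differentiating \eqref{eq:kernel} gives $\partial_yM_{ij}=f_if_j$ when $i+j$ is even. Therefore
\[
(-1)^nu_n=\frac{d}{dy}\ln\frac{\det\mathbf M^{\rm e}}{\det\mathbf M^{\rm o}}
=\mathbf Y_+^{\T}\mathbf M_n^{-1}\mathbf Y_-=\frac{\det\mathbf G_n}{\det\mathbf M_n}.\qedhere
\]
\end{proof}

\section{The approximation problem for multiple roots}\label{sec:approx}

By Proposition \ref{prop:gram}, the roots of the Gram determinant are those of $\Delta_{n-1}$ and $\Delta_n$. We now describe them by linear conditions. For a field $K$ and $f\in1+\lambda K[[\lambda]]$, let
\[
V_n(f)=\{h\in K[[\lambda]]:\ \text{the coefficients of }\lambda,\lambda^3,\dots,\lambda^{2n-1}\text{ in }hf\text{ vanish}\},\qquad n\ge0.
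\]
The following properties come directly from the definition.
\begin{itemize}
\item[(V1)] $V_n(f)$ is a $K[[\lambda^2]]$-module of codimension $n$. It contains $\lambda^{2n}K[[\lambda]]$ and $V_{n+1}(f)$.
\item[(V2)] $V_n(f)$ depends only on $f$ modulo $\lambda^{2n}$. It is unchanged when $f$ is multiplied by an even series with constant term $1$.
\item[(V3)] $\Delta_n(f)=0$ if and only if $V_n(f)$ contains a nonzero polynomial of degree at most $n-1$.
\end{itemize}
We call $f$ \emph{near-normal} if, for every $n$, each nonzero polynomial in $V_n(f)$ has degree at least $n-1$.

We need the classical identity of Adler and Moser \cite{AM}, and recall its proof.

\begin{lemma}\label{lem:AM}
Let $K$ have characteristic zero and let $f=\ee^{y\lambda}g(\lambda)$, where $g\in1+\lambda K[[\lambda]]$ does not depend on $y$. Then $\Delta_n=\Delta_n(f)$ satisfies
\begin{equation}\label{eq:AM}
\Delta_{n-1}\,\partial_y\Delta_{n+1}-\Delta_{n+1}\,\partial_y\Delta_{n-1}=\Delta_n^2,\qquad n\ge1.
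\end{equation}
\end{lemma}

\begin{proof}
Let $\mathbf f=(f_1,f_3,\dots,f_{2n-1})$. Since $\partial_yf_j=f_{j-1}$ and $f_0=1$, we have
\[
\Wr(\mathbf f)=\Delta_n,\qquad \Wr(\mathbf f,1)=(-1)^n\Delta_{n-1},\qquad \Wr(\mathbf f,1,f_{2n+1})=(-1)^n\Delta_n.
\]
Insert these in Jacobi's identity
$\Wr\big(\Wr(\mathbf f,1),\Wr(\mathbf f,f_{2n+1})\big)=\Wr(\mathbf f)\Wr(\mathbf f,1,f_{2n+1})$.
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $K$ have characteristic zero, let $y_0\in K$, and suppose that $f=\ee^{\theta(\lambda;y_0)}$ is near-normal. Then, for every $n\ge1$, the product $Q_{n-1}^{[m]}Q_n^{[m]}$ vanishes at $y_0$ to order at most one.
\end{lemma}

\begin{proof}
Suppose that $\Delta_{n-1}$ and $\Delta_n$ both vanish at $y_0$, so that $n\ge2$. By (V3) and near-normality, there are polynomials $h\in V_{n-1}(f)$ and $g\in V_n(f)$ of degrees exactly $n-2$ and $n-1$. These degrees have opposite parity, so
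\[
W=h(\lambda)g(-\lambda)-h(-\lambda)g(\lambda)
\]
has degree exactly $2n-3$. On the other hand, the odd parts of $hf$ and $gf$ are $O(\lambda^{2n-1})$. Hence $W=Wf(\lambda)f(-\lambda)=O(\lambda^{2n-1})$, a contradiction.

Now let $\Delta_n$ vanish at $y_0$ to order $d\ge1$. We have just shown that $\Delta_{n+1}(y_0)\ne0$. By \eqref{eq:AM},
\[
\partial_y(\Delta_{n+2}/\Delta_n)=\Delta_{n+1}^2/\Delta_n^2.
\]
The right side has a pole of order $2d$, and the left side has a pole of order at most $d+1$. Thus $d=1$.
\end{proof}

\section{The reduction modulo $p$}\label{sec:modp}

In this section we prove the degree bound for finitely many orders in characteristic $p$. Let $p$ be an odd prime, $q=(p-1)/2$ and $k=\overline{\mathbb F}_p$. A bar denotes reduction to $k$. We use the fact that the Artin--Hasse series
\[
E(\lambda)=\exp\Big(\sum_{j\ge0}\frac{\lambda^{p^j}}{p^j}\Big)
\]
has $p$-integral coefficients \cite[Chapter 7]{Rob}.

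Call $p$ \emph{admissible} if there are nonzero polynomials $P_0=1$, $P_1=s$, $P_2,\dots,P_p$ in $\mathbb F_p[s]$ such that
\begin{equation}\label{eq:P}
wP_{w+1}P_{w-1}+P_{w+1}'P_{w-1}-P_{w+1}P_{w-1}'=wP_w^2,\qquad 1\le w\le p-1,
\end{equation}
and any two consecutive ones are coprime.

\begin{lemma}\label{lem:35}
The primes $3$ and $5$ are admissible.
\end{lemma}

\begin{proof}
Over $\mathbb Z[\frac12]$, the equations with $w=1,2$ are solved by
\begin{equation}\label{eq:P23}
P_2=s^2-2s+2,\qquad P_3=s^3-5s^2+\tfrac{21}{2}s-8=(s-3)P_2+\tfrac52s-2.
\end{equation}
We have $P_2(0)=2$, and the resultant of $P_2$ and $P_3$ is $(\frac52)^2P_2(\frac45)=\frac{13}{2}$. Both numbers are nonzero modulo $3$ and modulo $5$. This settles $p=3$.

For $p=5$, take
\[
P_3=s^3+3s+2,\qquad P_4=s^4+3s^3+s^2+3s+2,\qquad P_5=s^5+3s^4+s^3+3s^2+3s+1.
\]
In $\mathbb F_5[s]$, both sides of \eqref{eq:P} then equal
\begin{align*}
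&3s^6+3s^4+2s^3+2s^2+s+2&&(w=3),\\
&4s^8+4s^7+4s^6+3s^5+2s^4+2s^3+2s^2+3s+1&&(w=4).
\end{align*}
The cubic $P_3$ has no root in $\mathbb F_5$, so it is irreducible. It does not divide $P_4=(s+3)P_3+3s^2+2s+1$. Finally, $P_5=sP_4+s+1$ and $P_4(-1)=3\ne0$.
\end{proof}

\begin{lemma}\label{lem:modp}
Let $p$ be admissible, $T_0\in k$ and $0\le\nu\le q+p$. Then every nonzero polynomial in $V_\nu\big(\bar E(\lambda)(1+T_0\lambda^p)\big)$ has degree at least $\nu-1$.
\end{lemma}

\begin{proof}
Put $\phi_{y,t}=\exp(y\lambda+t\lambda^p/p)$ and $\delta_\nu(T)=\Delta_\nu(\phi_{1,1+pT})$. Since $3p\le p^2$,
\begin{equation}\label{eq:phi}
\phi_{1,1+pT}\equiv E(\lambda)(1+T\lambda^p)(1+\tfrac12T^2\lambda^{2p})\pmod{\lambda^{3p}}.
\end{equation}
For $\nu\le q+p$ we have $2\nu<3p$, so $\delta_\nu$ has $p$-integral coefficients. Let $D_\nu\in\mathbb F_p[T]$ be its reduction.

By homogeneity, $\Delta_\nu(\phi_{y,t})=y^{\nu(\nu+1)/2}\Delta_\nu(\phi_{1,ty^{-p}})$. At $y=1$, $t=1+pT$, this gives
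\[
\partial_y\Delta_\nu=\frac{\nu(\nu+1)}2\,\delta_\nu-(1+pT)\dot\delta_\nu,
\]
where the dot is $d/dT$. Hence \eqref{eq:AM} reduces to
\begin{equation}\label{eq:D}
(2\nu+1)D_{\nu+1}D_{\nu-1}-\dot D_{\nu+1}D_{\nu-1}+D_{\nu+1}\dot D_{\nu-1}=D_\nu^2,\qquad1\le\nu<q+p.
\end{equation}

The polynomials $D_0,\dots,D_q$ are constants, because they involve only coefficients of index less than $p$. They are nonzero by \eqref{eq:D} and $D_0=D_1=1$. In the determinant $\delta_{q+1}$, the variable $T$ occurs in one entry only, and linearly. Equation \eqref{eq:D} with $\nu=q$ shows that $\dot D_{q+1}\ne0$, so $\deg D_{q+1}=1$.

Choose $s=-2T+\text{const}$ so that $D_{q+1}$ is a constant multiple of $s$. For $\nu=q+w$, and with a prime denoting $d/ds$, equation \eqref{eq:D} becomes
\[
wD_{\nu+1}D_{\nu-1}+D_{\nu+1}'D_{\nu-1}-D_{\nu+1}D_{\nu-1}'=\tfrac12D_\nu^2.
\]
If $1\le w\le p-1$ and $P\ne0$, the map $U\mapsto wUP+U'P-UP'$ is injective on $\mathbb F_p[s]$, as the leading coefficient shows. Comparing with \eqref{eq:P}, we find by induction that $D_{q+w}=c_wP_w$ for $0\le w\le p$, with nonzero constants satisfying $c_{w+1}=c_w^2/(2wc_{w-1})$.

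Thus $D_{\nu-1}$ and $D_\nu$ have no common root for $1\le\nu\le q+p$. A nonzero polynomial of degree at most $\nu-2$ in the given space would force $D_{\nu-1}(T_0)=D_\nu(T_0)=0$, by \eqref{eq:phi} and (V1)--(V3).
\end{proof}

\section{The $p$-adic descent and the simplicity of the roots}\label{sec:descent}

To pass from finitely many orders to all orders, we strengthen near-normality by counting only the zeros in a $p$-adic disc. We work over $\mathbb C_p$, with $|p|=1/p$, valuation ring $\mathcal O$ and residue field $k$.

Let $\rho>0$, and let $h=\sum h_j\lambda^j\ne0$ satisfy $|h_j|\rho^j\to0$. Put $\|h\|_\rho=\max_j|h_j|\rho^j$, and let $Z_\rho(h)$ be the largest index at which the maximum is attained. This is the number of zeros of $h$ in $|\lambda|\le\rho$. We use the standard rules \cite[Chapter 6]{Rob}
\begin{gather*}
\|gh\|_\rho=\|g\|_\rho\|h\|_\rho,\qquad Z_\rho(gh)=Z_\rho(g)+Z_\rho(h),\qquad\|h'\|_\rho\le\|h\|_\rho/\rho,\\
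Z_\rho(h+g)=Z_\rho(h)\quad\text{if }\|g\|_\rho<\|h\|_\rho.
\end{gather*}

Call a formal series $f\in1+\lambda\mathbb C_p[[\lambda]]$ \emph{$\rho$-near-normal} if $Z_\rho(h)\ge n-1$ for every $n$ and every nonzero polynomial $h\in V_n(f)$. No convergence of $f$ is required. Since $Z_\rho(h)\le\deg h$, such a series is near-normal. If $f$ is $1$-near-normal and $\gamma\ne0$, then $f(\gamma\lambda)$ is $|\gamma|^{-1}$-near-normal.

\begin{prop}\label{prop:descent}
Let $p$ be admissible, and let $F(X)$ be $\rho$-near-normal for some $\rho<1$. Then $f(\lambda)=E(\lambda)F(\lambda^p)$ is $1$-near-normal.
\end{prop}

\begin{proof}
\emph{Step 1: reduction of the spaces of $F$.}
Let $\bar V_l\subset k[[X]]$ be the reduction of $V_l(F)\cap\mathcal O[[X]]$. It is a $k[[X^2]]$-module containing $X^{2l}k[[X]]$ and $\bar V_{l+1}$.

Its codimension is $l$. Indeed, $V_l(F)$ modulo $X^{2l}$ is an $l$-dimensional subspace of $\mathbb C_p^{2l}$. Take a basis matrix and multiply it by the inverse of an $l\times l$ submatrix whose determinant has the largest absolute value. By Cramer's rule, the new basis matrix has entries in $\mathcal O$ and contains an identity submatrix. Its reduction spans $\bar V_l$ modulo $X^{2l}$ and has rank $l$.

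Next, $\bar V_l\subset X^{l-1}k[[X]]$ for $l\ge1$. Otherwise, truncating modulo $X^{2l}$, we obtain a polynomial $G\in V_l(F)\cap\mathcal O[X]$ with a unit coefficient at some index $j\le l-2$. Since $\rho<1$, this gives $Z_\rho(G)\le j$, contrary to the hypothesis.

For $l\ge1$, the quotient $X^{l-1}k[[X]]/\bar V_l$ is therefore one-dimensional. Multiplication by $X^2$ is nilpotent on it, hence zero. So $\bar V_l$ contains $X^{l+1}k[[X]]$ and is determined by a line in $kX^{l-1}+kX^l$. Consequently each $\bar V_l$, $l\ge0$, has one of two types:
\begin{itemize}
\item[(I)] $\bar V_l=X^lk[[X]]$;
\item[(II)] $l\ge1$ and $(1+T_0X)\bar V_l=kX^{l-1}+X^{l+1}k[[X]]$ for some $T_0\in k$.
\end{itemize}
The spaces $\bar V_l$ and $\bar V_{l+1}$ cannot both have type II. If they did, $\bar V_{l+1}$ would contain a series of order exactly $l$, while the larger space $\bar V_l$ would contain none.

\smallskip
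\emph{Step 2: splitting the conditions for $f$.}
Let $h\in V_n(f)$ be a polynomial with $\|h\|_1=1$. Then $Z_1(h)=\deg\bar h$, so we must show that $\deg\bar h\ge n-1$. If $n<q$, then $f\equiv E\pmod{\lambda^{2n}}$, and Lemma \ref{lem:modp} applies to $\bar h$ with $T_0=0$. Otherwise write
\[
n=q+pl+b,\qquad l\ge0,\quad0\le b\le p-1,
\qquad\text{so that}\quad 2n+1=p(2l+1)+2b.
\]
Every nonnegative integer is uniquely of the form $2e+pj$ with $0\le e\le p-1$ and $j\ge-1$, and it has the parity of $j$. Since $hE\in\mathcal O[[\lambda]]$, there are $G_e\in X^{-1}\mathcal O[[X]]$ with
\[
hE=\sum_{e=0}^{p-1}\lambda^{2e}G_e(\lambda^p),\qquad
hf=\sum_{e=0}^{p-1}\lambda^{2e}(G_eF)(\lambda^p).
\]
The coefficient of $X^j$ in $G_eF$ thus vanishes whenever $j$ is odd and $2e+pj<2n+1$. This covers all odd $j\le2l-1$, and also $j=2l+1$ if $e<b$. The case $j=-1$ shows that $G_e$ has no pole. Hence
\begin{equation}\label{eq:split}
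\bar G_e\in\bar V_{l+1}\quad(e<b),\qquad\bar G_e\in\bar V_l\quad(e\ge b).
\end{equation}

\smallskip
\emph{Step 3: passage to a bounded order.}
If one of $\bar V_l,\bar V_{l+1}$ has type II, let $T_0$ be its parameter. Otherwise put $T_0=0$. A space of type I is unchanged by multiplication by $1+T_0X$. By \eqref{eq:split}, a monomial $\lambda^{2e+pj}$ can occur in
\[
g=(1+T_0\lambda^p)\bar E\,\bar h
\]
only for the values of $j$ in the following table.
\[
\begin{array}{c|c|c|c|c}
\text{types of }\bar V_l,\bar V_{l+1}&e<b&e\ge b&A&B\\ \hline
\mathrm{I},\ \mathrm{I}&j\ge l+1&j\ge l&pl+2b&p(l+1)\\
\mathrm{I},\ \mathrm{II}&j=l\text{ or }j\ge l+2&j\ge l&pl&p(l+1)+2b\\
\mathrm{II},\ \mathrm{I}&j\ge l+1&j=l-1\text{ or }j\ge l+1&p(l+2)&p(l-1)+2b
\end{array}
\]
In each row, the exponents of $g$ with the parity of $l$ are at least $A$, and the other exponents are at least $B$. Moreover
\[
A,B\ge0,\qquad A\equiv l\pmod2,\qquad A+B=2n+1,\qquad|A-B|\le3p.
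\]
Write $|A-B|=2\nu+1$. Then $0\le\nu\le q+p$ and $\min(A,B)=n-\nu$. It follows that $g/\lambda^{n-\nu}$ is a power series whose odd part is $O(\lambda^{2\nu+1})$. In other words, $\bar h/\lambda^{n-\nu}$ is a nonzero polynomial in $V_\nu\big(\bar E(\lambda)(1+T_0\lambda^p)\big)$. Lemma \ref{lem:modp} now gives
\[
\deg\bar h\ge(n-\nu)+(\nu-1)=n-1.\qedhere
\]
\end{proof}

Dividing by $E$ adds infinitely many terms to the phase. The following class of phases is large enough to absorb them.

\begin{prop}\label{prop:class}
Let $p$ be admissible, $a\ge0$ and $\beta\in\mathbb C_p$. Let
\begin{equation}\label{eq:class}
\vartheta(\lambda)=\lambda+\beta\lambda^{3p^a}+\sum_{j\ge1}\epsilon_j\frac{\lambda^{p^j}}{p^j},
\qquad|\epsilon_j|\le p^{1-p^j}.
\end{equation}
Then $\ee^\vartheta$ is $1$-near-normal.
\end{prop}

\begin{proof}
We use induction on $a$. Let $a=0$ and fix $1<\rho<p$. Then
\[
\vartheta'=1+3\beta\lambda^2+\sum_{j\ge1}\epsilon_j\lambda^{p^j-1},
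\qquad|\epsilon_j|\rho^{p^j-1}\le(\rho/p)^{p^j-1}.
\]
The last quantities are less than $1$ and tend to zero. Hence $\|\vartheta'\|_\rho\ge1$ and $Z_\rho(\vartheta')\le2$.

Let $h\in V_n(\ee^\vartheta)$ be a nonzero polynomial, and let $\psi_{\rm e},\psi_{\rm o}$ be the even and odd parts of $h\ee^\vartheta$. Since $\vartheta$ is odd,
\[
W:=2(\psi_{\rm e}\psi_{\rm o}'-\psi_{\rm e}'\psi_{\rm o})
=h'(\lambda)h(-\lambda)+h(\lambda)h'(-\lambda)+2\vartheta'(\lambda)h(\lambda)h(-\lambda).
\]
The first two terms on the right have norm at most $\|h\|_\rho^2/\rho$, and the third has norm at least $\|h\|_\rho^2$. So $W\ne0$, and $Z_\rho(W)$ is determined by the third term. Also $W=O(\lambda^{2n})$, because $\psi_{\rm o}=O(\lambda^{2n+1})$. Therefore
\[
2n\le Z_\rho(W)=Z_\rho(\vartheta')+2Z_\rho(h)\le2+2Z_\rho(h).
\]
For $\rho>1$ close enough to $1$ we have $Z_\rho(h)=Z_1(h)$. Thus $Z_1(h)\ge n-1$.

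Now let $a\ge1$. Then $\ee^{\vartheta(\lambda)}=E(\lambda)F(\lambda^p)$, where
\[
\log F(X)=\beta X^{3p^{a-1}}+\sum_{j\ge0}\frac{\epsilon_{j+1}-1}{p}\,\frac{X^{p^j}}{p^j}.
\]
Each $\epsilon_{j+1}-1$ is a unit. Put $\gamma=(\epsilon_1-1)/p$, so that $|\gamma|=p$. Then $\log F(X)=\tilde\vartheta(\gamma X)$, where $\tilde\vartheta$ has the form \eqref{eq:class} with $a-1$ in place of $a$, and with
\[
\tilde\beta=\beta\gamma^{-3p^{a-1}},\qquad
\tilde\epsilon_j=\frac{\epsilon_{j+1}-1}{p\,\gamma^{p^j}},\qquad|\tilde\epsilon_j|=p^{1-p^j}.
\]
By induction $\ee^{\tilde\vartheta}$ is $1$-near-normal, so $F$ is $p^{-1}$-near-normal. Proposition \ref{prop:descent} completes the induction.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $2m+1=3p^a$, where $a\ge0$ and $p$ is an admissible prime; in particular, one may take $p=3$ or $p=5$. Then, for every $n\ge1$, all nonzero roots of $Q_n^{[m]}$ are simple, and $Q_{n-1}^{[m]}$ and $Q_n^{[m]}$ have no common nonzero root. Equivalently, all nonzero roots of the Gram determinant $\det\mathbf M_n$ are simple.
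\end{theorem}

\begin{proof}
Let $y_0\ne0$ be a root of $Q_{n-1}^{[m]}Q_n^{[m]}\in\mathbb Q[y]$. Embed the number field $\mathbb Q(y_0)$ in $\mathbb C_p$; this preserves the multiplicity of the root. We have $\theta(\lambda;y_0)=\vartheta(y_0\lambda)$, where
\[
\vartheta(\lambda)=\lambda-\frac{4^m}{(2m+1)y_0^{2m+1}}\lambda^{3p^a}.
\]
By Proposition \ref{prop:class} with all $\epsilon_j=0$, the series $\ee^{\theta(\lambda;y_0)}$ is near-normal. Lemma \ref{lem:criterion} shows that $y_0$ is a simple root of the product. The last assertion follows from \eqref{eq:gram}.
\end{proof}

The multiplicity of the origin is known for every $m$. Let $n_0\in\{0,\dots,m\}$ be determined by $n\equiv n_0$ or $n\equiv-n_0-1\pmod{2m+1}$. Then $Q_n^{[m]}$ vanishes at $0$ to order exactly $n_0(n_0+1)/2$ \cite[Theorem 2]{YY}. Put
\[
\kappa_n=\tfrac12\big(n(n+1)-n_0(n_0+1)\big).
\]

\begin{corollary}\label{cor:poles}
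Let $m$ be as in Theorem \ref{thm:main} and $n\ge1$. Then $u_n$ has exactly $\kappa_n+\kappa_{n-1}$ poles in $\mathbb C\setminus\{0\}$. Of these, $\kappa_n$ have residue $-1$ and $\kappa_{n-1}$ have residue $+1$. The determinants $\det\mathbf G_n$ and $\det\mathbf M_n$ have no common nonzero root.
\end{corollary}

\begin{proof}
The counts and residues follow from \eqref{eq:u} and Theorem \ref{thm:main}. Each nonzero root of $\det\mathbf M_n$ is simple and is a pole of $u_n$, so $\det\mathbf G_n$ cannot vanish there.
\end{proof}

\begin{remark}
Theorem 3 of \cite{YY} states, assuming the Clarkson--Mansfield conjecture, that an $n$th order rogue wave with a single large parameter $a_{2m+1}$ separates into $\kappa_n$ Peregrine waves away from the origin. By Theorem \ref{thm:main}, this assumption holds in every order when the large parameter is $a_9,a_{15},a_{27},a_{75},a_{81},\dots$.
\end{remark}

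\noindent\textbf{Example.}
Take $m=4$, so that \eqref{eq:PII} has order eight. The result of \cite{WZ} covers $n\le9$, and Theorem \ref{thm:main} covers every $n$. If $9\mid n$, neither $Q_{n-1}^{[4]}$ nor $Q_n^{[4]}$ vanishes at the origin, so $\det\mathbf M_n$ is square-free of degree $n^2$. For instance, $u_{18}$ has exactly $324$ poles, $171$ with residue $-1$ and $153$ with residue $+1$.

\section{Discussions and Conclusions}\label{sec:end}

We have written the rational solutions of the Painlev\'e-II hierarchy as Gram determinants and proved the Clarkson--Mansfield conjecture, in all orders, for two infinite families of members. Each step of the descent divides the exponent $2m+1$ by $p$. When the exponent reaches $3$, a Wronskian counts the zeros. The only calculation specific to the prime is Lemma \ref{lem:35}.

The conjecture for the remaining values of $m$ is not proved here, and the method has two restrictions. First, the Wronskian estimate gives the bound $n-1$ only when $\vartheta'$ has at most two zeros in the disc, which is why the descent must end at a cubic phase. Second, not every prime is admissible: by \eqref{eq:P23}, $P_2$ and $P_3$ have a common root modulo $13$. Such a congruence does not by itself produce a multiple root in characteristic zero. Moreover, Proposition \ref{prop:descent} needs only some radius $\rho<1$, whereas the induction supplies $\rho=1/p$. It may be possible to use this margin to treat further primes by working modulo higher powers of $p$.

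\end{document}
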